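\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\opt}[1]{\mathrm{OPT}_{#1}}

\title{Tight Bounds for Speed-Robust Scheduling\\ \Large Rocks on Failing Machines, and Randomized Sand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In speed-robust scheduling, jobs are sealed into $m$ bags before the speeds of $m$ machines become known. The makespan achieved with these bags is compared to that of an unrestricted optimal schedule. For jobs of arbitrary sizes, the best possible ratio is unknown even if each machine either works at unit speed or fails: Stein and Zhong placed it between $\frac43$ and $\frac53$. We show that it is exactly $\frac43$ when up to a fifth of the machines may fail. Thus, in this range, arbitrary jobs are no harder than equal-size jobs, and $\lfloor m/5\rfloor$ failures are no harder than one. For general speeds, we prove that no randomized algorithm beats $(1-\frac1m)\frac{e}{e-1}$, even for infinitesimal jobs. This matches the known deterministic upper bound as $m$ grows, and it extends to any number of bags.
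\end{abstract}

\section{Introduction}

Many scheduling decisions are made before all of the relevant data are available. In most models, the missing data concern the jobs. In a shared computing facility, however, the jobs may be well understood while the machines are not. Work is packaged first, and only afterwards does the user learn which machines are running and how fast they are. A good packaging has to serve all of these outcomes at once.

We study this task in the \emph{speed-robust scheduling} model of Eberle, Hoeksma, Megow, N\"olke, Schewior, and Simon~\cite{E}. The input consists of $n$ jobs with sizes $p_j>0$ and a number $m$ of machines. An algorithm first partitions the jobs into at most $m$ \emph{bags}. The size of a bag, or of any set of jobs, is the sum of its job sizes. Then speeds $s_1,\dots,s_m\ge0$ are announced, and each bag is placed as a whole on a machine of positive speed. A machine of speed $0$ is said to \emph{fail}. A machine of speed $s>0$ with total load $L$ finishes at time $L/s$, and the objective is to minimize the latest finishing time, the \emph{makespan}.

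The benchmark is an optimal schedule that knows the speeds and places the jobs individually. An algorithm is \emph{$\rho$-robust} if its bags can always be placed with a makespan of at most $\rho$ times the benchmark. Its \emph{robustness factor} is the infimum of these $\rho$. For a randomized algorithm, we take the expected makespan, and the speeds do not depend on the random choices. As in~\cite{E}, infinitesimal, equal-size, and arbitrary jobs are called \emph{sand}, \emph{bricks}, and \emph{rocks}.

The setting with speeds in $\{0,1\}$ is due to Stein and Zhong~\cite{SZ}. They gave a $\frac53$-robust algorithm for rocks and a lower bound of $\frac43$ that uses only bricks and a single failure. Eberle et al.~\cite{E} showed that $\frac43$ is optimal for bricks and that $\frac{1+\sqrt2}{2}$ is optimal for sand. For general speeds, they determined the optimal deterministic factor for sand, which tends to $\frac e{e-1}$, and they proved upper bounds of $1.8$ for bricks and $2-\frac1m$ for rocks. They also observed that randomization helps for sand on two machines, and they asked for better randomized algorithms. Mina\v{r}\'{\i}k and Sgall~\cite{MS} lowered the bound for bricks to $1.6$ and solved the deterministic sand problem for any number of bags.

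Later work has considered predicted speeds~\cite{BOSW} and a random number of machines~\cite{BEKSW,EL}. Buchem, Megow, and Weber~\cite{BMW} studied the total completion time. For that objective and speeds in $\{0,1\}$, they proved that rocks are no harder than bricks, and they noted that no such result is known for the makespan.

\subsection*{Our Contribution}

Our main result is a tight makespan bound for rocks. We construct one set of bags that is $\frac43$-robust simultaneously for every number of failures from $0$ to $\lfloor m/5\rfloor$ (Theorem~\ref{thm:main}). There is no assumption on the job sizes or on $m$. The factor is best possible as soon as one machine may fail (Corollary~\ref{cor:tight}).

The construction starts from an optimal schedule on all $m$ machines and treats large and small jobs differently. Jobs above a third of its makespan are grouped into \emph{cores} of one or two jobs. A weighting argument shows that the smallest cores can be paired up in every scenario (Lemma~\ref{lem:fold}). The other jobs are grouped into \emph{pieces} that fit on top of any machine of the initial schedule. A charging argument shows that five machines per failure provide enough room to move the obstructing pieces out of the way (Lemma~\ref{lem:build}).

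Our second result concerns randomization with general speeds. We give a distribution over speeds against which every choice of bags has expected ratio at least $(1-\frac1m)\frac e{e-1}$ (Theorem~\ref{thm:rand}). So the advantage of randomization for sand disappears as $m$ grows.

We do not determine the optimal factor for rocks when more than a fifth of the machines may fail, nor for general speeds. Table~\ref{tab} lists our results.

\begin{table}[ht]
\centering
\begin{tabular}{lccl}
\toprule
Setting & Previous range & Optimal factor & \\
\midrule
Rocks, speeds in $\{0,1\}$, at most $\lfloor m/5\rfloor$ failures
 & $[\frac43,\frac53]$ \cite{SZ} & $\frac43$ & Corollary~\ref{cor:tight}\\[4pt]
Sand, general speeds, randomized, $m\to\infty$
 & $[\frac{1+\sqrt2}2,\frac e{e-1}]$ \cite{E} & $\frac e{e-1}$ & Theorem~\ref{thm:rand}\\
\bottomrule
\end{tabular}
\caption{The two tight bounds of this paper. The first row holds for every $m\ge5$.}\label{tab}
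\end{table}

\section{Speed-Robust Scheduling with Infinitesimal Jobs}\label{sec:sand}

In this section, speeds are arbitrary, and we allow any number $b\ge m$ of bags. With sand, an algorithm simply chooses bag sizes $a_1,\dots,a_b\ge0$ with a prescribed sum, which we scale to $m$. Define
\[
 \rho=\frac1{1-e^{-b/m}}\qquad\text{and}\qquad Z=\frac1{\rho-1}.
\]
The optimal deterministic factor is $1/(1-(1-\frac1m)^b)$, which is at most $\rho$; see~\cite{E} for $b=m$ and~\cite{MS} in general. We show that randomization gains at most a factor of $1-\frac1m$.

\begin{theorem}\label{thm:rand}
For $b\ge m\ge2$, every randomized algorithm for infinitesimal jobs has robustness factor at least $(1-\frac1m)\rho$. The same bound holds for equal-size jobs.
\end{theorem}

As in the deterministic lower bound of~\cite{E}, we use $m-1$ equal machines and one special machine. For $z\in(0,Z)$, let $\mathcal S_z$ consist of $m-1$ machines of speed $1$ and one of speed $zm$. The point is that the uniform distribution on $z$ is hard for all bag sizes at once. We express the bound on the number of bags as an integral, a device that~\cite{BMW} uses in a different form for the total completion time.

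\begin{lemma}\label{lem:int}
Fix the bag sizes, and let $A(z)$ be their minimum makespan under $\mathcal S_z$. Then
\[
 \frac1Z\int_0^Z(1+z)A(z)\,dz\ \ge\ \rho .
\]
\end{lemma}

\begin{proof}
For $a>0$, let
\[
 U(a)=\frac1m\sum_{i:\,a_i>a}a_i,\qquad \zeta(a)=\min\Big\{\frac{U(a)}a,\,Z\Big\},
\]
and let $h(x)=x+x^2/2$. If $A(z)\le a$, then all bags larger than $a$ are on the special machine, so $U(a)\le za$. Hence $A(z)>a$ for all $z<\zeta(a)$, and
\begin{equation}\label{eq:layer}
 \int_0^Z(1+z)A(z)\,dz=\int_0^\infty\!\!\int_0^Z(1+z)\,\mathbf 1[A(z)>a]\,dz\,da\ \ge\ \int_0^\infty h(\zeta(a))\,da .
\end{equation}

We compare $U$ with $U^*(a)=\min\{1,\max\{0,\rho-a\}\}$. Let $\zeta^*(a)=\min\{U^*(a)/a,Z\}$. For $z\in(0,Z)$, we have $z<\zeta^*(a)$ if and only if $a<\rho/(1+z)$. Exchanging the order of integration gives
\begin{equation}\label{eq:star}
 \int_0^\infty h(\zeta^*(a))\,da=\int_0^Z(1+z)\frac{\rho}{1+z}\,dz=\rho Z .
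\end{equation}
Every nonempty bag contributes $\frac{a_i}m\int_{a_i}^\infty a^{-2}\,da=\frac1m$ to the first integral below, and the second is evaluated directly:
\begin{equation}\label{eq:count}
 \int_0^\infty\frac{1-U(a)}{a^2}\,da\ \le\ \frac bm=\ln\frac{\rho}{\rho-1}=\int_0^\infty\frac{1-U^*(a)}{a^2}\,da .
\end{equation}

We claim that, for every $a>0$,
\begin{equation}\label{eq:point}
 h(\zeta(a))-h(\zeta^*(a))\ \ge\ \rho\cdot\frac{U(a)-U^*(a)}{a^2}.
\end{equation}
We drop the argument $a$. If $a\le\rho-1$, then $U^*=1$, $\zeta^*=Z$, and $0\le Z-\zeta\le(1-U)/a$. On $[0,Z]$, we have $h'\le1+Z=\rho/(\rho-1)\le\rho/a$, so~\eqref{eq:point} follows. If $a>\rho-1$, then $\zeta=U/a$ and $\zeta^*=U^*/a$. By convexity, the left side of~\eqref{eq:point} is at least $(a+U^*)(U-U^*)/a^2$. For $a\le\rho$, we have $a+U^*=\rho$. For $a>\rho$, we have $a+U^*>\rho$ and $U-U^*\ge0$. This proves~\eqref{eq:point}.

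By~\eqref{eq:count}, the right side of~\eqref{eq:point} has a nonnegative integral. Now~\eqref{eq:layer} and~\eqref{eq:star} give the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Under $\mathcal S_z$, the benchmark is $m/(m-1+zm)$. Thus the ratio of any fixed bags is at least $(1-\frac1m)(1+z)A(z)$. By Lemma~\ref{lem:int}, its average over $z$ is at least $(1-\frac1m)\rho$. Taking the expectation over the algorithm's random choices, we find a fixed $z$ whose expected ratio is at least this value.

Now take $n$ jobs of size $m/n$. Rounding to whole jobs loses less than one job per machine, so the benchmark grows by a factor of at most $1+m/n$. Letting $n\to\infty$ gives the bound for equal-size jobs.
\end{proof}

\section{Speed-Robust Scheduling with Discrete Jobs}\label{sec:rocks}

We return to $m$ bags and consider arbitrary jobs with speeds in $\{0,1\}$. Let $\opt k$ be the optimal makespan of the jobs on $k$ machines of speed $1$. Throughout this section, $t=\lfloor m/5\rfloor$.

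\begin{theorem}\label{thm:main}
Given a schedule of makespan $\tau$ on $m$ machines of speed $1$, one can pack the jobs into at most $m$ bags with the following property. For every $k\in\{m-t,\dots,m\}$, the bags can be placed on $k$ machines with makespan at most $\frac43\max\{\tau,\opt k\}$. Both stages take polynomial time.
\end{theorem}

\begin{coro}\label{cor:tight}
Let $1\le f\le m/5$. If at most $f$ machines fail, the optimal deterministic robustness factor for arbitrary jobs is exactly $\frac43$. For each fixed $\varepsilon>0$, the factor $\frac43+\varepsilon$ can be achieved in polynomial time.
\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:main} to an optimal schedule, and note that $\opt m\le\opt k$. For the polynomial-time version, use the approximation scheme for identical machines of Hochbaum and Shmoys~\cite{HS} to compute the schedule.

The lower bound is that of Stein and Zhong~\cite{SZ}. Take $2m$ unit jobs. A bag with three or more jobs has ratio at least $\frac32$ when no machine fails. Otherwise all bags have two jobs, and one failure forces makespan $4$, whereas $\opt{m-1}=3$.
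\end{proof}

To prove Theorem~\ref{thm:main}, we scale so that $\tau=1$. The $m$ job sets of the given schedule are called \emph{piles}, and each has size at most $1$. A job is \emph{small} if its size is at most $\frac13$, \emph{medium} if its size lies in $(\frac13,\frac23]$, and \emph{large} otherwise. The \emph{rank} of a set of jobs is its number of large jobs plus half its number of medium jobs. Every pile has rank $0$, $\frac12$, or $1$. A \emph{piece} is a set of small jobs of size at most $\frac13$.

\begin{lemma}\label{lem:pieces}
\begin{enumerate}
\item[(a)] A set of small jobs of size at most $1$ can be partitioned into at most five pieces. If its size is at most $\frac23$, three pieces suffice.
\item[(b)] A pile of rank $\frac12$ can be reduced to size at most $\frac23$ by removing at most two pieces.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with singletons, and unite two pieces as long as their union is a piece. At the end, any two pieces have total size more than $\frac13$. Six pieces would therefore exceed $1$, and four would exceed $\frac23$. This proves~(a).

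For~(b), apply the same procedure to the small jobs of the pile. If it yields at most two pieces, remove them all, which leaves a single medium job. Otherwise remove any two, which reduces the size by more than $\frac13$.
\end{proof}

\subsection{Folding the Cores}

We group the medium and large jobs into \emph{cores} as follows.
\begin{itemize}
\item Each large job is a core by itself.
\item If the number of medium jobs is odd, some pile has rank $\frac12$. Choose one such pile, the \emph{odd pile}, and reduce it as in Lemma~\ref{lem:pieces}(b). What remains is the \emph{odd core}.
\item Sort the other medium jobs by size. Pair the first with the second, the third with the fourth, and so on. Each pair is a core.
\end{itemize}
Let $c_1\ge\dots\ge c_K$ be the sizes of the cores. All of them are at most $\frac43$. The odd core has size at most $\frac23$, and every other core has size more than $\frac23$. The number $K$ is the total rank of all jobs, rounded up, so $K\le m$.

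If there are only $k<K$ machines, we put the $i$-th and the $(2k+1-i)$-th core together. Such \emph{folding} is used for sand in~\cite{SZ,E}. The next lemma shows that it loses a factor of at most $\frac43$ on the cores, even against schedules that break up the pairs. The proof uses weighting functions, in the style of classical bin packing analyses~\cite{J}.

\begin{lemma}\label{lem:fold}
Let $k\ge m-t$ and $T=\max\{1,\opt k\}$. If $i<i'\le K$ and $i+i'=2k+1$, then $c_i+c_{i'}\le\frac43T$.
\end{lemma}

\begin{proof}
First suppose that $T\ge\frac32$. A core of size more than $1$ is a pair containing a job of size more than $\frac12$. Each pile has at most one such job, and the pairs are consecutive in sorted order. So at most $\lceil m/2\rceil$ cores exceed $1$. Since $i\ge2k+1-m\ge m-2t+1>\lceil m/2\rceil$, we get $c_i+c_{i'}\le2\le\frac43T$.

From now on, let $1\le T<\frac32$, and suppose that $c_i+c_{i'}>\frac43T$. Then $c_i>\frac23T$, so we can choose $y$ with
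\[
 \tfrac43T-c_i<y<\min\{c_{i'},\tfrac23T\}.
\]
Set $y'=\frac43T-y$ and $\bar y=\max\{y,\frac23\}$. We have $0<y<c_{i'}$ and $y'<c_i$, as well as
\begin{equation}\label{eq:y}
 y'>\tfrac23T\ge\tfrac23,\qquad y'>\bar y,\qquad y'+\tfrac y2>T .
\end{equation}
For $\theta\in\{y,y'\}$, let $N_\theta$ be the number of cores of size more than $\theta$. By the choice of $y$,
\begin{equation}\label{eq:N}
 N_y+N_{y'}\ge i'+i=2k+1 .
\end{equation}

\medskip\noindent\emph{Weights.}
For $\theta\in\{y,y'\}$, define
\[
 w_\theta(j)=\begin{cases}
 1&\text{if $j$ is large and $p_j>\theta$},\\
 \frac12&\text{if $j$ is medium and $2p_j>\theta$},\\
 0&\text{otherwise}.
 \end{cases}
\]
The \emph{weight} of $j$ is $w_y(j)+w_{y'}(j)$. Call $j$ \emph{heavy} if $w_{y'}(j)>0$. There are four kinds of jobs with positive weight:
\begin{center}
\begin{tabular}{lcccc}
\toprule
 & heavy large & heavy medium & non-heavy large & non-heavy medium\\
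\midrule
weight & $2$ & $1$ & $1$ & $\frac12$\\[2pt]
size exceeds & $y'$ & $y'/2$ & $\bar y$ & $\bar y/2$\\
\bottomrule
\end{tabular}
\end{center}
In particular, a set of non-heavy jobs with total weight $x>0$ has size more than $x\bar y$.

Fix a schedule of the jobs on $k$ machines with makespan at most $T$. We claim that every machine has weight at most $2$. Suppose that some machine has weight at least $\frac52$, and let $H$ be the total weight of its heavy jobs, an integer.
\begin{itemize}
\item If $H\ge2$, some of its heavy jobs have total weight exactly $2$ and size more than $y'$. The machine has a further job of positive weight, so its load exceeds $y'+\frac y2>T$.
\item If $H=1$, its load exceeds $\frac{y'}2+\frac32\bar y>\frac T3+1>T$.
\item If $H=0$, its load exceeds $\frac52\bar y\ge\frac53>T$.
\end{itemize}
All three cases are impossible, which proves the claim. Hence the total weight of all jobs is at most $2k$.

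\medskip\noindent\emph{Comparing weights with cores.}
Fix $\theta\in\{y,y'\}$. A core of size more than $\theta$ has $w_\theta$-value $1$, with two possible exceptions, each of value $\frac12$:
\begin{itemize}
\item a pair in which exactly one job satisfies $2p_j>\theta$;
\item the odd core.
\end{itemize}
The first exception requires $\theta>\frac23$, because medium jobs exceed $\frac13$, and it applies to at most one pair, because the jobs were sorted. The second requires $\theta<\frac23$. So there is at most one exception, and $N_\theta\le\sum_jw_\theta(j)+\frac12$. Adding the two inequalities gives $N_y+N_{y'}\le2k+1$.

By~\eqref{eq:N}, equality holds throughout. This has three consequences.
\begin{enumerate}
\item[(i)] Every machine has weight exactly $2$.
\item[(ii)] For $\theta\in\{y,y'\}$, every core of size at most $\theta$ has $w_\theta$-value $0$.
\item[(iii)] An exception occurs for $y'$. As $y'>\frac23$, it is a pair $\{u,v\}$ with $2p_u\le y'<2p_v$ and $p_u+p_v>y'$.
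\end{enumerate}
By~(ii), the odd core contains no heavy job. Therefore $v$ is a smallest heavy medium job, and the number of heavy medium jobs is odd. We obtain a contradiction for each of the two possible weights of $u$.

\medskip\noindent\emph{Case 1: $u$ has weight $\frac12$.}
By~(i), the other jobs on the machine of $u$ have total weight $\frac32$. If one of them is heavy, it is a medium job of size at least $p_v$, and there is also a job of weight $\frac12$. The load then exceeds $p_u+p_v+\frac y2>y'+\frac y2>T$. If none of them is heavy, we use $p_u>y'-p_v\ge y'-\frac23$. The load then exceeds
\[
 p_u+\tfrac32\bar y\ >\ \big(y'-\tfrac23\big)+\big(y+\tfrac13\big)=\tfrac43T-\tfrac13\ \ge\ T .
\]
Both alternatives are impossible.

\medskip\noindent\emph{Case 2: $u$ has weight $0$.}
Then $y\ge2p_u>\frac23$. By~(ii), the odd core has weight $0$. Every other non-heavy medium job has size at most $p_u$, so it has weight $0$ too. Thus no job has weight $\frac12$.

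Some machine carries an odd number of heavy medium jobs. By~(i), it carries exactly one, together with a large job of weight $1$. Consequently,
\begin{equation}\label{eq:v}
 T>p_v+y .
\end{equation}
The jobs sharing a machine with $u$ have total weight $2$. If all those of positive weight are heavy, then $T>p_u+y'$. Adding~\eqref{eq:v} yields
\[
 2T>(y+y')+(p_u+p_v)>\tfrac43T+y'>2T,
\]
which is absurd. Otherwise $u$ shares its machine with a non-heavy large job and with one more job of weight $1$. The latter has size more than $\min\{\frac{y'}2,\frac23\}>\frac T3$. The load then exceeds $\frac13+\frac23+\frac T3>T$, again a contradiction.
\end{proof}

\subsection{Building the Bags}

Lemma~\ref{lem:fold} ignores the small jobs outside the odd core. To apply it, we need the cores that get folded to be bags on their own, with nothing added. Only the smallest cores are ever folded, and there is enough room to clear them.

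We build two kinds of bags. A \emph{spare bag} has size at most $\frac13$, and a \emph{main bag} has size at most $\frac43$. Let $E=m-K$.

\begin{lemma}\label{lem:build}
The jobs can be packed into $m$ main and spare bags such that the following holds.
\begin{enumerate}
\item[(a)] If $E\ge t$, there are $m-t$ main bags.
\item[(b)] If $E<t$, there are $K$ main bags, and each of the $2(t-E)$ smallest cores is one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with one bag per pile and use two operations, both based on Lemma~\ref{lem:pieces}.
\begin{itemize}
\item \emph{Dissolve} a pile of rank $0$: cut it into pieces and set them aside.
\item \emph{Merge} two piles of rank $\frac12$: reduce each to size at most $\frac23$, if it is not that small already, and set the removed pieces aside. Unite what is left into one main bag, a \emph{merged bag}.
\end{itemize}
Each operation leaves one bag vacant. At the end, we give each piece that was set aside to a different vacant bag or untouched pile. Vacant bags thereby become spare bags, and untouched piles become main bags. It remains to check that there are enough recipients.

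\medskip\noindent\emph{Part (a).}
Let $n_0$ and $n_{1/2}$ be the numbers of piles of rank $0$ and $\frac12$. The total rank is $m-n_0-n_{1/2}/2$, so
\[
 n_0+\lfloor n_{1/2}/2\rfloor=m-K\ge t .
\]
We can therefore perform $t$ operations, which leaves $m-t$ main bags. Dissolving produces at most five pieces. Merging produces at most four pieces and one merged bag. So the number of pieces plus the number of merged bags is at most $5t\le m$. Every bag that is not merged can receive a piece, so all pieces are placed.

\medskip\noindent\emph{Part (b).}
Let $S$ be the set of the $2(t-E)$ smallest cores. These exist because $K=m-E\ge2(t-E)$. If there is an odd core, it is the smallest core and belongs to $S$.

Remove the jobs of the cores in $S$ from their piles, and let each of these cores be a main bag. What remains of the odd pile is at most two pieces, which we set aside. The remaining piles have total rank $K-|S|$, an integer. Hence an even number of them have rank $\frac12$. Merge these in pairs, and dissolve all piles of rank $0$.

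Now every surviving pile is either merged or untouched, and has rank $1$. So there are $K-|S|$ of them. Together with $S$, this gives $K$ main bags and leaves $E$ of the $m$ bags vacant. Every bag can receive a piece, except for the merged bags and the bags of $S$. It therefore suffices to prove that
\begin{equation}\label{eq:need}
 \#\text{pieces}+\#\text{merged bags}+|S|\ \le\ m .
\end{equation}

Charge each pile with the number of pieces it gives up, plus $\frac12$ if it is merged. The charges add up to the first two terms of~\eqref{eq:need}. The odd pile has charge at most $2$. For any other pile, let $r$ be its original rank and $r'$ its rank after the cores of $S$ have been removed. Its charge is bounded as follows.
\begin{center}
\begin{tabular}{cclc}
\toprule
$r$ & $r'$ & reason & charge at most\\
\midrule
$0$ & $0$ & small jobs of size at most $1$: five pieces & $5$\\[2pt]
$\frac12$ & $0$ & small jobs of size below $\frac23$: three pieces & $3$\\[2pt]
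$1$ & $0$ & small jobs of size below $\frac13$: one piece & $1$\\[2pt]
$\frac12$ & $\frac12$ & two pieces, then merged & $\frac52$\\[2pt]
$1$ & $\frac12$ & size already below $\frac23$, merged & $\frac12$\\[2pt]
$1$ & $1$ & untouched & $0$\\
\bottomrule
\end{tabular}
\end{center}
In every row, the bound equals $5(1-r)+(r-r')$.

Summed over the piles other than the odd pile, the values $1-r$ add up to $m-K=E$, whether or not an odd pile exists. The values $r-r'$ add up to $|S|$ if there is no odd pile, and to $|S|-1$ if there is one. In both cases, the total charge of all piles is at most $5E+|S|+1$. Since $E\le t-1$, the left side of~\eqref{eq:need} is at most
\[
 5E+2|S|+1=4t+E+1\le5t\le m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pack the bags as in Lemma~\ref{lem:build}. Let $k\ge m-t$ machines be working, and let $T=\max\{1,\opt k\}$.

We place the main bags first. If there are at most $k$ of them, each gets its own machine. Otherwise we are in case~(b), and $0<K-k\le t-E$. So the $2(K-k)$ smallest cores, which have indices $2k+1-K,\dots,K$, are main bags. Place them on $K-k$ machines, putting indices $i$ and $2k+1-i$ together. By Lemma~\ref{lem:fold}, each of these machines has load at most $\frac43T$. Each of the other $2k-K$ main bags gets one of the other $2k-K$ machines, whose load is then at most $\frac43\le\frac43T$.

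Finally, add the spare bags one at a time, each to a currently least loaded machine. The total size of all jobs is at most $kT$, so that machine has load at most $T$ beforehand. Afterwards its load is at most $T+\frac13\le\frac43T$.

All steps take polynomial time, and none of them requires knowing $\opt k$.
\end{proof}

\section{Concluding Remarks}

We have determined the optimal robustness factor for arbitrary jobs when at most a fifth of the machines fail. We have also shown that, for infinitesimal jobs and general speeds, randomization does not help asymptotically.

The main question left open is whether $\frac43$ can be achieved for every number of failures. Theorem~\ref{thm:main} shows that a counterexample would have to use more than $m/5$ failures. The following example shows what an affirmative proof would need.

\medskip
\emph{Example.} Take $5m$ unit jobs, and let $m/2\le k<3m/4$. A bag with seven or more jobs has ratio at least $\frac75$ when no machine fails, so suppose that all bags have at most six jobs. If the makespan on $k$ machines were at most $8$, a machine with $r$ bags would hold at most $4+2r$ jobs. All machines together would then hold at most $4k+2m<5m$ jobs. Hence the makespan is at least $9$. Its ratio to the average load $5m/k$ tends to $\frac{27}{20}>\frac43$ as $k/m\to\frac34$.

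\medskip
The true optimum for such $k$ is $7$, so the example is not a lower bound. It does show that, beyond $m/4$ failures, an analysis must exploit that even jobs of size $\opt m/5$ are indivisible in the benchmark on $k$ machines. Our proof uses only the total size of such jobs.

For randomized algorithms and general speeds, Theorem~\ref{thm:rand} and the algorithm of~\cite{MS} confine the optimal factor for bricks to $[\frac e{e-1},1.6]$ as $m\to\infty$. Whether randomization helps for rocks remains open.

\end{document}
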